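\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}\newcommand{\KK}{\mathbb K}
\newcommand{\mm}{\mathfrak m}\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\NG}{NG}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
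\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Non-Gorenstein loci of two-level toric rings\\ and of their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a graded algebra which degenerates flatly to the Ehrhart ring $R_0$ of a compressed polytope, for instance to a Hibi ring. We prove that the non-Gorenstein locus of $R_0$ cannot be deformed away: the rings $R/\tr(\omega_R)$ and $R_0/\tr(\omega_{R_0})$ have the same dimension and the same multiplicity. In particular, $R$ is nearly Gorenstein exactly when $R_0$ is. More generally, $R_0$ may be any normal toric ring whose facet forms take only the values $0$ and $1$ on the generators of its cone. The statement fails if the value $2$ is allowed. As an application, the non-Gorenstein loci of all the marked chain-order polytopes of a marked poset have the same dimension.
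\end{abstract}

\section{Introduction}

The non-Gorenstein locus of a Cohen--Macaulay ring $R$ with canonical module $\omega_R$ is defined by the ideal
$$
\tr(\omega_R)=\sum_{\varphi\in\Hom(\omega_R,R)}\varphi(\omega_R).
$$
Herzog, Hibi and Stamate \cite{hhs} used $R/\tr(\omega_R)$ to measure how far $R$ is from being Gorenstein. They called a local or graded ring nearly Gorenstein if this quotient has length at most one.

A standard way to study a graded ring is to degenerate it to a normal toric ring. By a theorem of Stanley \cite{sta1}, such a degeneration neither creates nor destroys the Gorenstein property. It can, however, enlarge the non-Gorenstein locus. For example, the Veronese surface is smooth, and it degenerates to the cone over a rational normal quartic, whose vertex is not Gorenstein. So a toric degeneration gives in general only an upper bound for this locus. For the non-Cohen--Macaulay locus, Conca and Varbaro \cite{cv} showed that the corresponding bound is exact for square-free Gr\"obner degenerations.

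Miyazaki and Page \cite{mp} determined the non-Gorenstein loci of the Ehrhart rings of the order polytope and the chain polytope \cite{sta2} of a finite poset. The first of these rings is the Hibi ring of the poset. By comparing two combinatorial formulas, they found that the two loci have the same dimension, and that their codimension is at least $4$. Rose \cite{ros} described the non-Gorenstein loci of normal toric varieties in terms of their cones. Outside the toric case, the trace has been computed for determinantal rings \cite{fhst} and Schubert cycles \cite{kim}.

In this paper, we show that the equality found in \cite{mp} is an instance of a general theorem on flat families. Call a normal toric ring \emph{two-level} if its cone has lattice generators on which the defining integral linear forms take only the values $0$ and $1$. The Ehrhart rings of compressed polytopes are two-level. These include order polytopes, chain polytopes and stable set polytopes of perfect graphs. The toric varieties of flow polytopes, alcoved polytopes and generalized permutohedra are locally two-level.

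Our main result says that \emph{in a flat family over a discrete valuation ring with locally two-level special fiber, the non-Gorenstein locus of the special fiber is exactly the limit of that of the generic fiber} (Theorem \ref{thm:limit}). Nothing is assumed about the generic fiber or the characteristic. For a graded family with two-level special fiber $R_0$ and generic fiber $R$, we obtain
$$
\dim R/\tr(\omega_R)=\dim R_0/\tr(\omega_{R_0}),\qquad
e(R/\tr(\omega_R))=e(R_0/\tr(\omega_{R_0})),
$$
where $e$ is the multiplicity (Theorem \ref{thm:graded}). Thus the dimension formula of \cite{mp} and the nearly Gorenstein criterion of \cite{hhs} hold for every ring which degenerates to a Hibi ring. The equality of dimensions in \cite{mp} also extends to all marked chain-order polytopes. These results concern the minimal primes of the trace. We make no claim about its embedded components.

The proof has two parts. First, a non-Gorenstein Segre product of Gorenstein rings with $a$-invariants at most $-2$ keeps its non-Gorenstein point, with the same length, in every deformation. Here we use Grothendieck's method of lifting line bundles on the punctured spectrum \cite{gro}. For products of projective spaces, compare the rigidity theorem of Kleiman and Landolfi \cite{kl}; our Segre products need not be rigid. Second, at each generic point of its non-Gorenstein locus, a two-level ring is such a Segre product. Product decompositions of this kind were known at the irrelevant ideal for Hibi rings \cite{hhs,hmp}, chain polytopes \cite{mp}, perfect graphs \cite{hs} and nearly Gorenstein $(0,1)$-polytopes with the integer decomposition property \cite{hkmm}. An earlier polyhedral result in the same spirit is the classification of simple $(0,1)$-polytopes \cite{kw}. In our local setting no standard grading is given, and one has to be constructed.

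Section \ref{sec:pre} introduces two-level rings. Section \ref{sec:segre} treats deformations of Segre products, and Section \ref{sec:two} reduces two-level rings to this case. Section \ref{sec:dim} contains the main theorems, the applications, and an example showing that the hypothesis cannot be relaxed to three levels.

\section{Preliminaries}\label{sec:pre}

Throughout, $\KK$ is a field. A graded algebra over a ring $V$ is a finitely generated $\NN$-graded algebra whose part of degree $0$ is $V$. When $V$ is a field, $\mm$ denotes the irrelevant ideal. For a nonzero finitely generated graded module $M$ of dimension $d$ over such an algebra, with Hilbert series $H_M$, we put $e(M)=\lim_{z\to1}(1-z)^dH_M(z)$. We also put $\dim 0=-\infty$ and $e(0)=0$. If a graded surjection $M\to M'$ is an isomorphism at every minimal prime of $M$, then $M$ and $M'$ have the same dimension and multiplicity.

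We write $\NG(X)$ for the non-Gorenstein locus of a scheme $X$, and $\#$ for the Segre product. For a subset $I$ of a finite set $E$, $\chi_I\in\RR^E$ is its characteristic vector. We identify $\RR^I$ with a coordinate subspace of $\RR^E$.

The trace of a finitely generated module commutes with flat base change, in particular with localization and completion. We use two further known results.

\begin{fact}[{\cite[Lemma 2.1]{hhs}}]\label{fact:trace}
If $R$ is Cohen--Macaulay with canonical module $\omega_R$, then $\NG(\Spec R)$ is the zero set of $\tr(\omega_R)$.
\end{fact}

\begin{fact}[{\cite[Theorems 4.1 and 4.4]{sta1}}]\label{fact:stanley}
A graded Cohen--Macaulay domain over a field which has the Hilbert series of a graded Gorenstein algebra is Gorenstein.
\end{fact}

\begin{definition}\label{def:two}
Let $\Lambda$ be a lattice. A rational polyhedral cone $\sigma\subset\Lambda\otimes\RR$, which may contain lines, is \emph{two-level} if there are a finite set $\cG\subset\Lambda$ generating $\sigma$ and finitely many $v_j\in\Hom(\Lambda,\ZZ)$ such that
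$$
\sigma=\{x\in\RR\sigma\mid v_j(x)\ge0\text{ for all }j\},
\qquad v_j(\cG)\subset\{0,1\}\text{ for all }j.
$$
We then call $\KK[\sigma\cap\Lambda]$ a \emph{two-level ring}. A $\KK$-scheme of finite type is \emph{locally two-level} if it is covered by open subsets of spectra of two-level rings. A lattice polytope is \emph{locally two-level} if its tangent cones at the vertices are two-level.
\end{definition}

The Ehrhart ring $E_\KK[\Pi]$ of a lattice polytope $\Pi\subset\RR^n$ is the monoid algebra of the lattice points in the cone over $\Pi\times\{1\}$, graded by the last coordinate. Inverting the monomial of a vertex gives a Laurent extension of the ring of the tangent cone. Hence, if $\Pi$ is locally two-level, so are $\Proj E_\KK[\Pi]$ and the punctured spectrum of $E_\KK[\Pi]$.

\begin{example}\label{ex:classes}
(1) A lattice polytope is compressed if its primitive facet forms take only the values $0$ and $1$ on its vertices; see \cite{sul} for the equivalent definition by pulling triangulations. Its Ehrhart ring is then two-level. By their inequality descriptions, this applies to order and chain polytopes \cite{sta2} and to stable set polytopes of perfect graphs \cite{chv}.

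(2) If $A$ is a totally unimodular matrix, then $\{x\mid Ax\ge0\}$ is two-level, since $\{x\mid 0\le Ax\le 1\}$ is an integral polyhedron \cite[Chapter 19]{sch}. So flow, transportation and alcoved polytopes are locally two-level.

(3) The cone generated by the columns of a totally unimodular matrix is two-level. Indeed, given a facet, choose a basis of columns all but one of which lie in the facet. The coefficient of the remaining column is an integral form which defines the facet, and it is $0$ or $1$ on every column. So matroid polytopes, and all lattice generalized permutohedra, are locally two-level.
\end{example}

We next put two-level cones in a convenient form.

\begin{lemma}\label{lem:gen}
Let $W\subset\RR^E$ be a subspace. Suppose that $\sigma=W\cap\RR^E_{\ge0}$ spans $W$ and is generated by $(0,1)$-vectors. Then the $(0,1)$-vectors on the extreme rays of $\sigma$ generate the monoid $W\cap\NN^E$ and the group $W\cap\ZZ^E$.
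\end{lemma}
\begin{proof}
A nonzero $x\in W\cap\NN^E$ is a positive combination of some of these vectors. If $\chi_I$ occurs, then $x_i\ge1$ for $i\in I$, so $x-\chi_I\in W\cap\NN^E$. Induction gives the first assertion. Any element of $W\cap\ZZ^E$ becomes nonnegative after adding a large multiple of the sum of all these vectors, which gives the second.
\end{proof}

We say that a cone as in Lemma \ref{lem:gen} is in \emph{standard position} if none of the inequalities $x_i\ge0$ is redundant on $W$. Its facets then correspond to the elements of $E$, and the coordinates are the primitive facet forms.

For a face $F$ of a cone $\sigma$, let $\pp_F\subset\KK[\sigma\cap\Lambda]$ be the prime ideal spanned by the monomials with exponent outside $F$. Every $\Lambda$-graded prime has this form.

\begin{lemma}\label{lem:local}
Let $R=\KK[\sigma\cap\Lambda]$ be two-level and let $F$ be a face of $\sigma$. There are a field extension $k$ of $\KK$ and a cone $W\cap\RR^E_{\ge0}$ in standard position with $R_{\pp_F}\cong k[W\cap\NN^E]_\mm$.
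\end{lemma}
\begin{proof}
Inverting the monomials in $F$ replaces $\sigma$ by $\sigma'=\sigma+\RR F$. This cone is generated by $\cG\cup-(\cG\cap F)$ and is defined by the forms $v_j$ which vanish on $F$. Choose an irredundant subfamily $(v_j)_{j\in E}$ of these forms. It defines a linear map $v\colon\RR\sigma\to\RR^E$. Let $W$ be its image. Then $v(\sigma')=W\cap\RR^E_{\ge0}$ is in standard position. By Lemma \ref{lem:gen}, $v$ maps $\RR\sigma\cap\Lambda$ onto $W\cap\ZZ^E$. A splitting gives
$$
\sigma'\cap\Lambda\cong(\RR F\cap\Lambda)\times(W\cap\NN^E).
$$
Take for $k$ the fraction field of $\KK[\RR F\cap\Lambda]$.
\end{proof}

Normal toric rings are Cohen--Macaulay. For cones in standard position, the description of the canonical module due to Danilov and Stanley reads as follows.

\begin{fact}[{\cite[Chapter 6]{bg}}]\label{fact:gor}
Let $W\cap\RR^E_{\ge0}$ be in standard position and let $R=\KK[W\cap\NN^E]$. For a face $F$, the ring $R_{\pp_F}$ is Gorenstein if and only if some $\eta\in W\cap\ZZ^E$ has $\eta_i=1$ for all coordinates $i$ vanishing on $F$. In particular, $R$ is Gorenstein if and only if $\chi_E\in W$, and then the monomial with exponent $\chi_E$ generates $\omega_R$.
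\end{fact}

\section{The case of Segre products}\label{sec:segre}

In this section, $k$ is a field and $A_1,\dots,A_r$, with $r\ge2$, are standard graded Gorenstein $k$-algebras. We write $\omega_{A_i}\cong A_i(-b_i)$ and make the following assumption.
\begin{quote}
$(\ast)$\quad $\dim A_i\ge2$ and $b_i\ge2$ for all $i$, and $S=A_1\#\cdots\#A_r$ is a domain of dimension $d\ge4$.
\end{quote}
Put $b=(b_1,\dots,b_r)$ and $\delta=\max b_i-\min b_i$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\ZZ^r$, and let $\one$ be their sum. The ring $A=A_1\otimes_k\cdots\otimes_kA_r$ is $\ZZ^r$-graded, and we denote its components by $[A]_f$. For $f\in\ZZ^r$, set
$$
L_f=\bigoplus_{n\in\ZZ}[A]_{f+n\one}.
$$
This depends only on the class of $f$ in $G=\ZZ^r/\ZZ\one$. We have $L_0=S$ and $A=\bigoplus_{f\in G}L_f$. Call $f$ \emph{reduced} if $\min f_i=0$. Every class has a unique reduced representative, and $L_f=S\cdot[A]_f$ for reduced $f$.

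The next lemma is known; see \cite{gw}, and \cite{hhs,hmp} for the trace. We include the proof because the same computation will be made on a deformation.

\begin{lemma}\label{lem:segre}
Let $U$ be the punctured spectrum of $S$.
\begin{enumerate}
\item On $U$, each $L_f$ is invertible and $L_f\otimes L_g\to L_{f+g}$ is an isomorphism. Moreover, $H^0(U,L_f)=L_f$.
\item If $f\in\{0,1\}^r$, then $H^j(U,L_f)=0$ for $0<j<d-1$.
\item $S$ is Cohen--Macaulay, $\omega_S\cong L_{-b}$, and $\tr(\omega_S)=\mm^\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_i=\Proj A_i$ and $Y=\prod Y_i=\Proj S$. The sheaf $L_f$ on $U$ is the pullback of $\cO_Y(f)$, and
$$
H^j(U,L_f)=\bigoplus_{n\in\ZZ}H^j(Y,\cO_Y(f+n\one)).
$$
The group $H^j(Y_i,\cO(n))$ is the component of degree $n$ of $A_i$ if $j=0$. For $j>0$, it vanishes unless $j=\dim Y_i$ and $n\le-b_i$. The K\"unneth formula gives (1). It also shows that if $H^j(Y,\cO_Y(g))\ne0$ and $0<j<d-1$, then one entry of $g$ is nonnegative and another is at most $-2$. This proves (2).

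By (1) and (2) for $f=0$, the ring $S$ is Cohen--Macaulay. Since $\omega_Y=\cO_Y(-b)$, we have $\omega_S\cong L_{-b}$, and its dual is $L_b$ by (1). The reduced representatives of $-b$ and $b$ add up to $\delta\one$. Hence $\tr(\omega_S)=L_{-b}L_b=\mm^\delta$.
\end{proof}

For the rest of the section, let $(Q,\nn)$ be a complete Noetherian local ring and $t\in\nn$ a nonzerodivisor such that
$$
Q/tQ\cong\widehat S,
$$
the $\mm$-adic completion of $S$. Then $Q$ is Cohen--Macaulay of dimension $d+1$. We first lift the whole algebra $A$ to $Q$. Note that the modules $L_f$ may have depth $2$, so we cannot simply lift their sections one degree at a time.

\begin{lemma}\label{lem:lift}
There is a commutative $G$-graded ring $N=\bigoplus_{f\in G}N_f$ with $N_0=Q$ which has the following properties.
\begin{enumerate}
\item $N/tN\cong A\otimes_S\widehat S$ as $G$-graded $\widehat S$-algebras.
\item If $f$ is reduced, then $N_f=N_{\varepsilon_1}^{f_1}\cdots N_{\varepsilon_r}^{f_r}$, and this $Q$-module is generated by $\dim_k[A]_f$ elements.
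\item $\tr(\omega_Q)=N_{-b}N_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, $U$ is the punctured spectrum of $\widehat S$ and $L_f$ stands for $L_f\otimes_S\widehat S$. Lemma \ref{lem:segre} remains valid by flat base change. Since $d\ge4$, it gives
\begin{equation}\label{eq:van}
H^1(U,L_0)=H^2(U,L_0)=H^1(U,L_{\varepsilon_i})=0.
\end{equation}
Let $\cO_n$ be the structure sheaf of $Q/t^nQ$ on the space $U$. By a \emph{formal line bundle} we mean a sequence $\cL=(\cL_n)_{n\ge1}$ of invertible $\cO_n$-modules with isomorphisms $\cL_{n+1}/t^n\cL_{n+1}\cong\cL_n$. Put $\Gamma(\cL)=\varprojlim H^0(U,\cL_n)$. This is a $t$-adically separated $Q$-module. There are exact sequences
$$
0\to\cL_n\xrightarrow{\,t\,}\cL_{n+1}\to\cL_1\to0,\qquad
0\to\cL_1\xrightarrow{\,t^n}\cL_{n+1}\to\cL_n\to0.
$$
By the first, the map $\Gamma(\cL)\to H^0(U,\cL_1)$ has kernel $t\Gamma(\cL)$. By the second, it is surjective whenever $H^1(U,\cL_1)=0$.

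\begin{claim}\label{cl:pic}
Every invertible $\cO_1$-module extends to a formal line bundle, uniquely up to isomorphism.
\end{claim}
The sequence $0\to\cO_1\to\cO_{n+1}^\times\to\cO_n^\times\to1$ and the vanishing of $H^2(U,\cO_1)$ allow us to extend step by step. For uniqueness, it suffices to consider $\cL$ with $\cL_1$ trivial. As $H^1(U,\cO_1)=0$, a generator of $\cL_1$ lifts to $\Gamma(\cL)$, and the lift trivializes every $\cL_n$. This proves the claim.

\medskip
The classes of $\varepsilon_1,\dots,\varepsilon_{r-1}$ form a basis of $G$. Choose formal line bundles $\cL^{(i)}$ extending $L_{\varepsilon_i}$ for $i<r$, and put
$$
\cL(f)=\bigotimes_{i<r}(\cL^{(i)})^{\otimes(f_i-f_r)},\qquad N_f=\Gamma(\cL(f)).
$$
Then $\cL(f)$ extends $L_f$, and $N=\bigoplus_{f\in G}N_f$ is a commutative ring. The rings $Q/t^nQ$ have depth $d\ge2$, so $N_0=\varprojlim Q/t^nQ=Q$.

Reduction is a ring homomorphism $N\to\bigoplus_fL_f$ with kernel $tN$. By \eqref{eq:van}, it is surjective in the degrees $0,\varepsilon_1,\dots,\varepsilon_r$. These components generate the target as a ring, so the map is surjective. This proves (1).

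Since $Q$ is $t$-adically complete and $N_f$ is separated, any lift of a finite generating set of $N_f/tN_f=L_f$ generates $N_f$ \cite[Theorem 8.4]{mat}. For reduced $f$, choose a basis of $[A]_f$ consisting of products of linear forms, and lift the linear forms. This gives (2).

Finally, let $\omega=\omega_Q$. The element $t$ is regular on $\omega$, and $\omega/t\omega\cong L_{-b}$ is invertible on $U$. Thus $\omega_\pp$ is free of rank one for each $\pp\in U$, and the modules $\omega/t^n\omega$ define a formal line bundle. By Claim \ref{cl:pic}, it is isomorphic to $\cL(-b)$. Both $\omega/t^n\omega$ and $Q/t^nQ$ have depth $d$, so they equal their modules of sections over $U$. Consequently,
$$
\omega=\varprojlim\omega/t^n\omega\cong N_{-b},\qquad
\Hom(\omega,Q)=\varprojlim\Hom(\omega/t^n\omega,Q/t^nQ)\cong N_b.
$$
Under these isomorphisms, evaluation is multiplication in $N$. This proves (3).
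\end{proof}

We can now compute the trace on the deformation.

\begin{thm}\label{thm:segre}
There is an ideal $J\subset Q$ such that $J\widehat S=\mm\widehat S$,
$$
\tr(\omega_Q)=J^\delta,
$$
and $t$ is a nonzerodivisor on $Q/J^n$ for every $n\ge1$.
\end{thm}
\begin{proof}
Put $J=N_{\varepsilon_1}\cdots N_{\varepsilon_r}\subset N_0=Q$. By Lemma \ref{lem:lift}(1), its image in $\widehat S$ is $\mm\widehat S$. In particular, $\nn=J+tQ$. The reduced representatives of $-b$ and $b$ add up to $\delta\one$, so parts (2) and (3) of the lemma give $\tr(\omega_Q)=J^\delta$.

The vectors $n\varepsilon_i$ are reduced because $r\ge2$. Hence $J^n=N_{n\varepsilon_1}\cdots N_{n\varepsilon_r}$ is generated by
$$
\prod_{i=1}^r\dim_k[A]_{n\varepsilon_i}=\dim_k\mm^n/\mm^{n+1}
$$
elements. The surjection $J^n/\nn J^n\to\mm^n/\mm^{n+1}$ is therefore bijective. So the ring $B=\bigoplus_nJ^n/J^{n+1}$ satisfies
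$$
B/tB\cong S.
$$

On the other hand, $\dim B=\dim Q=d+1$ \cite[Theorem 15.7]{mat}. Choose a minimal prime $\qq$ of $B$ with $\dim B/\qq=d+1$. It is graded, and $t\notin\qq$ since $\dim S=d$. The ring $B/(\qq+tB)$ has dimension at least $d$ and is a quotient of the $d$-dimensional domain $S$. Thus $\qq\subset tB$, which implies $\qq=t\qq$. Nakayama's lemma in each degree gives $\qq=0$.

Therefore $t$ is a nonzerodivisor on every $J^n/J^{n+1}$, and so on every $Q/J^n$.
\end{proof}

\section{The case of two-level cones}\label{sec:two}

We now show that the rings of Section \ref{sec:segre} account for all generic points of the non-Gorenstein locus of a two-level ring.

In the next two lemmas, $\sigma=W\cap\RR^E_{\ge0}$ is in standard position, and $S=k[W\cap\NN^E]$ is Gorenstein on the punctured spectrum but not Gorenstein. In particular, $\dim\sigma\ge2$. We call $I\subset E$ a \emph{ray} if $\chi_I$ spans an extreme ray of $\sigma$. Two rays are \emph{adjacent} if they span a two-dimensional face. The resulting graph is the graph of the polytope $\{x\in\sigma\mid\sum x_i=1\}$, so it is connected.

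If $x\in\sigma$ has support $I$, then the smallest face containing $x$ spans $W\cap\RR^I$. Hence, for a ray $I$ and for adjacent rays $I$ and $I'$,
\begin{equation}\label{eq:span}
W\cap\RR^I=\RR\chi_I,\qquad W\cap\RR^{I\cup I'}=\RR\chi_I+\RR\chi_{I'}.
\end{equation}
In particular, no ray contains another.

\begin{lemma}\label{lem:levels}
There are a partition $E=E_1\sqcup\dots\sqcup E_r$ with $r\ge2$ and distinct numbers $\lambda_1,\dots,\lambda_r$ such that
\begin{enumerate}
\item every ray meets every $E_j$;
\item the symmetric difference of two adjacent rays lies in a single $E_j$;
\item $\chi_E-\sum_j\lambda_j\chi_{I\cap E_j}\in W$ for every ray $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a ray. By Fact \ref{fact:gor}, there is $c_I\in\RR^I$ with $\chi_E-c_I\in W$. After subtracting a multiple of $\chi_I$, we may assume that the minimum of $c_I$ on $I$ is $0$. Since $S$ is not Gorenstein, $c_I\ne0$.

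\begin{claim}\label{cl:adj}
If $I$ and $I'$ are adjacent, then $c_I=c_{I'}$ on $I\cap I'$, and there is a number $\alpha$ with $c_I=\alpha$ on $I\setminus I'$ and $c_{I'}=\alpha$ on $I'\setminus I$.
\end{claim}
By \eqref{eq:span}, $c_I-c_{I'}=\alpha\chi_I-\beta\chi_{I'}$ for some $\alpha$ and $\beta$. Thus $c_I=\alpha$ on $I\setminus I'$, $c_{I'}=\beta$ on $I'\setminus I$, and $c_I=c_{I'}+\alpha-\beta$ on $I\cap I'$. Both set differences are nonempty. So the set of values of $c_I$ on $I$ is the translate by $\alpha-\beta$ of the set of values of $c_{I'}$ on $I'$. Both sets have minimum $0$, whence $\alpha=\beta$.

\begin{claim}\label{cl:conn}
For each $i\in E$, the rays containing $i$ induce a nonempty connected subgraph.
\end{claim}
These rays are the vertices of the above polytope at which $x_i>0$. From each of them, an edge path along which $x_i$ increases leads to the face on which $x_i$ is maximal. The graph of that face is connected, and the claim follows.

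\medskip
By the two claims, there is a function $\lambda\colon E\to\RR$ whose restriction to each ray $I$ is $c_I$. By Claim \ref{cl:adj} and connectedness, the set $\lambda(I)$ does not depend on $I$. It has at least two elements, since $c_I\ne0$ has minimum $0$. Let $\lambda_1,\dots,\lambda_r$ be its elements and put $E_j=\lambda^{-1}(\lambda_j)$.
\end{proof}

\begin{lemma}\label{lem:product}
We have $S\cong A_1\#\cdots\#A_r$, where the $A_j$ are standard graded Gorenstein two-level rings which satisfy $(\ast)$ and have pairwise distinct numbers $b_j$. Moreover, $\dim S\ge\delta+3$.
\end{lemma}
\begin{proof}
Fix a ray $I$, and let $\pi_j\colon\RR^E\to\RR^{E_j}$ be the projection. Let $W^0$ be the span of the vectors $\chi_{I'}-\chi_{I''}$ for adjacent rays $I'$ and $I''$. By connectedness, $W=W^0+\RR\chi_I$. By Lemma \ref{lem:levels}(2), $W^0=\bigoplus_j\pi_j(W^0)$.

The set $I\cap E_j$ is a nonempty proper subset of $I$, so $\pi_j(\chi_I)\notin W$ by \eqref{eq:span}. Hence $\chi_I\notin W^0$, and
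$$
W=W^0\oplus\RR\chi_I,\qquad W_j:=\pi_j(W)=\pi_j(W^0)\oplus\RR\pi_j(\chi_I).
$$
On each of these spaces, let $\deg$ be the coefficient of the last summand. Every ray vector has degree $1$, and
\begin{equation}\label{eq:fiber}
W=\{x\in W_1\oplus\dots\oplus W_r\mid\deg\pi_1(x)=\dots=\deg\pi_r(x)\}.
\end{equation}

We show that $\sigma_j=W_j\cap\RR^{E_j}_{\ge0}$ equals $\pi_j(\sigma)$. Let $x\in\sigma_j$ have degree $n$. If $n<0$, then $x-n\pi_j(\chi_I)$ is a nonzero element of $\sigma\cap W^0$. This is impossible, as $\deg$ is positive on $\sigma\setminus\{0\}$. So $n\ge0$, and $x+n\sum_{l\ne j}\pi_l(\chi_I)$ is an element of $\sigma$ which projects to $x$.

Thus $\sigma_j$ spans $W_j$ and is generated by $(0,1)$-vectors of degree $1$. It is in standard position, because an inequality redundant for $\sigma_j$ would be redundant for $\sigma$. By Lemma \ref{lem:gen}, $A_j=k[W_j\cap\NN^{E_j}]$ is standard graded. By \eqref{eq:fiber}, $S$ is the Segre product of the $A_j$.

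Let $\eta\in W$ be the vector in Lemma \ref{lem:levels}(3). Then
$$
\chi_{E_j}=\pi_j(\eta)+\lambda_j\pi_j(\chi_I)\in W_j.
$$
By Fact \ref{fact:gor}, $A_j$ is Gorenstein with $b_j=\deg\chi_{E_j}=\deg\eta+\lambda_j$. These numbers are pairwise distinct.

Choose $i\in E_j$ and a ray $I'$ in the facet $x_i=0$ of $\sigma$. Then $\chi_{E_j}$ is the sum of the two nonzero elements $\pi_j(\chi_{I'})$ and $\chi_{E_j}-\pi_j(\chi_{I'})$ of $W_j\cap\NN^{E_j}$. Hence $b_j\ge2$. Also $\dim A_j\ge b_j$, because the difference is the degree of the $h$-polynomial of $A_j$. Therefore
$$
\dim S=1+\sum_j(\dim A_j-1)\ge\max b_j+\min b_j-1\ge\delta+3\ge4.\qedhere
$$
\end{proof}

\begin{thm}\label{thm:generic}
Let $R$ be a two-level ring and let $\pp$ be a minimal prime of $\tr(\omega_R)$. Then $R_\pp\cong S_\mm$, where $S$ is a Segre product satisfying $(\ast)$ over an extension field of $\KK$. The $\pp$-primary component of $\tr(\omega_R)$ is the symbolic power $\pp^{(\delta)}$, and $1\le\delta\le\hgt\pp-3$. In particular, $R$ is Gorenstein in codimension $3$.
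\end{thm}
\begin{proof}
The trace is $\Lambda$-graded, so $\pp=\pp_F$ for a face $F$. By Lemma \ref{lem:local}, $R_\pp\cong S_\mm$, where $S=k[W\cap\NN^E]$ and the cone is in standard position. The graded ideal $\tr(\omega_S)$ has $\mm$ as a minimal prime, so it is $\mm$-primary. Now apply Lemma \ref{lem:product} and Lemma \ref{lem:segre}(3).
\end{proof}

\section{Dimensions of non-Gorenstein loci in families}\label{sec:dim}

Let $V$ be a discrete valuation ring with uniformizer $t$, residue field $\KK$ and fraction field $\KK'$. The two fields may have different characteristics. We first combine the results of the last two sections.

\begin{thm}\label{thm:limit}
Let $X$ be a flat $V$-scheme of finite type, with special fiber $X_0$ and generic fiber $X'$. Suppose that $X_0$ is locally two-level. Then
$$
\NG(X_0)=X_0\cap\overline{\NG(X')}.
$$
Moreover, let $O$ be the local ring of $X$ at a generic point of $\NG(X_0)$. Then $O/\tr(\omega_O)$ is flat over $V$, and the image of $\tr(\omega_O)$ in $O/tO$ is $\tr(\omega_{O/tO})$.
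\end{thm}
\begin{proof}
A point of $X_0$ is Gorenstein on $X_0$ exactly when it is Gorenstein on $X$, and the Gorenstein locus of $X$ is open. This gives the inclusion $\supset$.

Let $\zeta$ be a generic point of $\NG(X_0)$ and put $O=\cO_{X,\zeta}$. This ring is a Cohen--Macaulay quotient of a regular local ring, so it has a canonical module. By Theorem \ref{thm:generic}, its completion $Q$ satisfies the assumptions of Theorem \ref{thm:segre}, with $\delta\ge1$. Hence $\tr(\omega_O)Q=J^\delta$. The element $t$ is regular on $Q/J^\delta$, and $J^\delta\widehat S=\mm^\delta\widehat S=\tr(\omega_{\widehat S})$. Both assertions about $O$ follow by faithful flatness.

In particular, $t$ lies in no minimal prime of the proper ideal $\tr(\omega_O)$. Such a prime is a point of $\NG(X')$ which specializes to $\zeta$. This proves the other inclusion.
\end{proof}

\begin{cor}
If in addition $X$ is projective over $V$, then $\dim\NG(X_0)=\dim\NG(X')$. In particular, the toric variety of a locally two-level polytope is Gorenstein as soon as it is a flat limit of Gorenstein varieties.
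\end{cor}
\begin{proof}
The reduced closure of $\NG(X')$ is flat and projective over $V$, so its two fibers have the same dimension.
\end{proof}

For graded rings we also obtain the multiplicity.

\begin{thm}\label{thm:graded}
Let $\cR$ be a flat graded $V$-algebra. Put $R_0=\cR/t\cR$ and $R=\cR\otimes_V\KK'$.
\begin{enumerate}
\item If $R_0$ is a two-level ring, then $R/\tr(\omega_R)$ and $R_0/\tr(\omega_{R_0})$ have the same dimension and the same multiplicity. In particular, $R$ is Gorenstein on the punctured spectrum, or nearly Gorenstein, exactly when $R_0$ has the same property.
\item If $R_0$ is the Ehrhart ring of a locally two-level polytope, then the two dimensions are equal. If they are positive, the multiplicities are equal too.
\end{enumerate}
\end{thm}
\begin{proof}
The ring $\cR$ is Cohen--Macaulay because $R_0$ is. Let $\omega$ be its graded canonical module and put $\cA=\cR/\tr(\omega)$. Then $\cA\otimes_V\KK'=R/\tr(\omega_R)$. Let $\cA'$ be the quotient of $\cA$ by its $V$-torsion. Its graded components are free of finite rank over $V$. So $\cA'/t\cA'$ has the same Hilbert series as $R/\tr(\omega_R)$.

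Since $\omega/t\omega$ is a canonical module of $R_0$, the image of $\tr(\omega)$ in $R_0$ lies in $\tr(\omega_{R_0})$. By Fact \ref{fact:trace}, these two ideals have the same radical. We thus have surjections
\begin{equation}\label{eq:surj}
\cA'/t\cA'\longleftarrow\cA/t\cA\longrightarrow R_0/\tr(\omega_{R_0}).
\end{equation}
In case (1), Theorem \ref{thm:limit} says that both are isomorphisms at every minimal prime of $\cA/t\cA$. Hence all three rings have the same dimension and multiplicity. In dimension zero the multiplicity is the length, which gives the assertion on the nearly Gorenstein property.

In case (2), apply Theorem \ref{thm:limit} to the complement of the graded maximal ideal in $\Spec\cR$. The same argument works unless $\tr(\omega_{R_0})$ is $\mm$-primary. If it is, then $\cA/t\cA$ has finite length, and so has $R/\tr(\omega_R)$ by \eqref{eq:surj}. The latter ring is nonzero by Fact \ref{fact:stanley}, since $R$ has the Hilbert series of the non-Gorenstein Cohen--Macaulay domain $R_0$.
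\end{proof}

The dimension and multiplicity in Theorem \ref{thm:graded} do not change under extension of the ground field. So the theorem applies to a graded $\KK$-algebra $R$ whenever $R\otimes_\KK\KK(t)$ is the generic fiber of such a family over $\KK[t]_{(t)}$. We then say that $R$ \emph{degenerates} to $R_0$. This covers initial ideals with respect to weights and finitely generated initial algebras \cite{chv2}.

To state the consequence for Hibi rings, let $P^\pm$ be a finite poset $P$ with a least and a greatest element adjoined. For $a\le b$ in $P^\pm$, let $\rank[a,b]$ and $\dist(a,b)$ be the largest and the smallest length of a saturated chain from $a$ to $b$.

\begin{cor}\label{cor:hibi}
Suppose that a graded $\KK$-algebra $R$ degenerates to the Hibi ring of $P$. Then $R$ is nearly Gorenstein if and only if the connected components of $P$ are pure and their ranks differ by at most one. Moreover,
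$$
\dim R/\tr(\omega_R)=\max\bigl(|P|+2-|\{x\in P^\pm\mid a_i\le x\le b_j\text{ for some }i,j\}|\bigr).
$$
The maximum is taken over all $u\ge1$ and all $u$-element antichains $\{a_1,\dots,a_u\}$ and $\{b_1,\dots,b_u\}$ of $P^\pm$ such that, with $a_{u+1}=a_1$,
$$
a_i<b_i>a_{i+1}\ \text{ for all }i,\qquad
\sum_{i=1}^u\rank[a_i,b_i]>\sum_{i=1}^u\dist(a_{i+1},b_i).
$$
\end{cor}
\begin{proof}
For the Hibi ring itself, these statements are \cite[Section 5]{hhs} and \cite[Theorem 5.3]{mp}. Apply Theorem \ref{thm:graded}(1).
\end{proof}

The corollary applies, for example, to the homogeneous coordinate rings of Schubert and Richardson varieties in Grassmannians \cite{gl,rz}. For Schubert varieties in Grassmannians, the trace itself is known \cite{kim}.

Next we compare two toric rings neither of which need degenerate to the other.

\begin{cor}
In a flat family of graded algebras over an integral Noetherian base, all fibers $R$ which are two-level rings have the same values of $\dim R/\tr(\omega_R)$ and $e(R/\tr(\omega_R))$.
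\end{cor}
\begin{proof}
The local ring of a nongeneric point of the base is dominated by a discrete valuation ring of the function field. After base change to this ring, Theorem \ref{thm:graded}(1) shows that a two-level fiber has the same two invariants as the generic fiber.
\end{proof}

Finally, we turn to marked poset polytopes \cite{abs,fflp}. Let $P$ be a finite poset, $P^*\subset P$ a subset containing all minimal and maximal elements, and $\mu\colon P^*\to\ZZ$ an order-preserving map. For $C\subset P\setminus P^*$, the \emph{marked chain-order polytope} $\Pi_C\subset\RR^P$ is defined by $y|_{P^*}=\mu$, by $y_p\ge0$ for $p\in C$, and by
\begin{equation}\label{eq:chain}
y_b-y_a-y_{p_1}-\dots-y_{p_m}\ge0
\end{equation}
for all chains $a<p_1<\dots<p_m<b$ with $m\ge0$, $a,b\notin C$ and $p_i\in C$. The extreme cases $C=\emptyset$ and $C=P\setminus P^*$ are the marked order and marked chain polytopes.

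\begin{fact}[{\cite[Section 2]{fflp}}]\label{fact:transfer}
$\Pi_C$ is a lattice polytope. The map $\varphi$ given by $\varphi(x)_p=x_p$ for $p\notin C$ and $\varphi(x)_p=x_p-\max_{q<p}x_q$ for $p\in C$ is a homeomorphism from $\Pi_\emptyset$ onto $\Pi_C$.
\end{fact}

\begin{lemma}\label{lem:marked}
$\Pi_C$ is locally two-level.
\end{lemma}
\begin{proof}
Let $y=\varphi(x)$ be a vertex. The tangent cone $T$ of $\Pi_\emptyset$ at $x$ consists of the vectors $u$ which vanish on $P^*$ and are order-preserving on each level set of $x$. For $p\in C$, let $D_p$ be the set of $q<p$ at which $x_q$ is largest. Define
$$
\psi(u)_p=u_p\quad(p\notin C),\qquad \psi(u)_p=u_p-\max_{q\in D_p}u_q\quad(p\in C).
$$
Then $\varphi(x+u)=y+\psi(u)$ for small $u\in T$. So the tangent cone of $\Pi_C$ at $y$ is $\psi(T)$.

For $u\in T$, a value $c$ of $x$ and a real number $s\neq0$, put
$$
u^{c,s}=\begin{cases}\chi_{\{p\,\mid\, x_p=c,\ u_p>s\}}&\text{if }s>0,\\
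-\chi_{\{p\,\mid\, x_p=c,\ u_p<s\}}&\text{if }s<0.\end{cases}
$$
These vectors lie in $T$. Since $x$ is constant on each $D_p$, we have
$$
\psi(u)=\sum_c\int_{\RR}\psi(u^{c,s})\,ds.
$$
Hence $\psi(T)$ is generated by the integer vectors $\psi(u)$, where $u\in T$ is supported on one level set $\{x_p=c\}$ and has all its values in $\{0,1\}$ or all in $\{-1,0\}$.

Fix such a $u$. Each defining form which vanishes at $y$ takes a nonnegative integer value at $\psi(u)$. We must show that this value is at most $1$. For the forms $y_p$ with $p\in C$, this is clear. For \eqref{eq:chain}, put $p_0=a$, $D^i=D_{p_{i+1}}$ for $0\le i<m$, and $D^m=\{b\}$. Its values at $y$ and at $\psi(u)$ are
$$
\sum_{i=0}^m\Bigl(\max_{D^i}x-x_{p_i}\Bigr)\qquad\text{and}\qquad
\sum_{i=0}^m\Bigl(\max_{D^i}u-u_{p_i}\Bigr).
$$
If the first sum vanishes, then $x$ equals $x_{p_i}$ on $D^i$ for every $i$. Only the indices with $x_{p_i}=c$ then contribute to the second sum. If there are any, they form an interval $i_0,\dots,i_1$, and $\max_{D^i}u\le u_{p_{i+1}}$ for $i_0\le i<i_1$. The second sum is therefore at most $\max_{D^{i_1}}u-u_{p_{i_0}}\le1$.
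\end{proof}

Transfer maps factor into combinatorial mutations \cite{hig,fh}, and mutations give rise to flat families \cite{ilt}. The next lemma writes down such a family explicitly.

\begin{lemma}\label{lem:family}
If $p\in P\setminus(P^*\cup C)$, then $E_\KK[\Pi_C]$ degenerates to $E_\KK[\Pi_{C\cup\{p\}}]$.
\end{lemma}
\begin{proof}
Write the points of the cone over $\Pi_C$ as $(w,s)$, where $s=y_p$ and $w$ lists the other coordinates and the degree. Let $\Gamma$ be the projection of this cone to the $w$-space. Put
$$
\alpha(w)=\max(y_a+y_{p_1}+\dots+y_{p_m}),\qquad
\beta(w)=\min(y_b-y_{q_1}-\dots-y_{q_l}).
$$
Here the extrema run over the chains $a<p_1<\dots<p_m<p$ and $p<q_1<\dots<q_l<b$ with $a,b\notin C$ and $p_i,q_j\in C$. By \eqref{eq:chain}, the cones over $\Pi_C$ and $\Pi_{C\cup\{p\}}$ consist of the pairs $(w,s)$ with $w\in\Gamma$ and
$$
\alpha(w)\le s\le\beta(w),\qquad\text{respectively}\qquad 0\le s\le\beta(w)-\alpha(w).
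$$

Let $V=\KK[t]_{(t)}$ and let $z$ be a variable. For a lattice point $w\in\Gamma$, consider the free $V$-module
$$
M_w=\{z^{\alpha(w)}(z-t)^{-\beta(w)}g\mid g\in V[z],\ \deg g\le\beta(w)-\alpha(w)\}.
$$
Since $\alpha$ is subadditive and $\beta$ is superadditive, $M_wM_{w'}\subset M_{w+w'}$. So $\cR=\bigoplus_wM_w$ is a flat $V$-algebra.

Over $\KK(t)$, the module $M_w$ has the basis $(z/(z-t))^s$ with $\alpha(w)\le s\le\beta(w)$. Setting $t=0$ identifies $M_w/tM_w$ with the span of the $z^{-s}$ with $0\le s\le\beta(w)-\alpha(w)$. Hence the two fibers of $\cR$ are the required Ehrhart rings. By Nakayama's lemma in each degree, lifts of algebra generators of the special fiber generate $\cR$.
\end{proof}

\begin{thm}\label{thm:marked}
For a fixed marked poset, the dimension of the non-Gorenstein locus of $E_\KK[\Pi_C]$ does not depend on $C$. If this dimension is positive, the multiplicity of $E_\KK[\Pi_C]/\tr(\omega)$ does not depend on $C$ either.
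\end{thm}
\begin{proof}
Add the elements of $C$ one at a time, using Lemmas \ref{lem:marked} and \ref{lem:family} and Theorem \ref{thm:graded}(2).
\end{proof}

If only a least and a greatest element are marked, by $0$ and $1$, the two extreme polytopes are the ordinary order and chain polytopes. In this case we recover \cite[Theorem 5.10]{mp} without computing either locus.

We end with two examples which show the limits of Theorem \ref{thm:graded}.

\begin{example}
Components may split in the limit. Take the poset with covering relations $c<a$, $d<a$, $a<f<g$ and $a<h$, which appears in the last example of \cite{mp}. For the order polytope, the non-Gorenstein locus is irreducible and corresponds to a square face. For the chain polytope, it has two components, corresponding to the triangular faces $y_a+y_c=1$ and $y_a+y_d=1$. All three primes have height $4$, so $\delta=1$ by Theorem \ref{thm:generic}. Both quotients by the trace have dimension $3$ and multiplicity $2$.
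\end{example}

\begin{example}
The set $\{0,1\}$ in Definition \ref{def:two} cannot be replaced by $\{0,1,2\}$. Let $R_t$ be the quotient of $\KK[x_0,x_1,x_2,y_0,y_1,z]$ by the $2$-minors of
$$
\begin{pmatrix}x_0&x_1&y_0\\ x_1+tz&x_2&y_1\end{pmatrix}.
$$
These ideals have height $2$ for all $t$, so the family is flat by the Hilbert--Burch theorem. For $t\ne0$ the matrix is generic, and the non-Gorenstein locus is the origin.

For $t=0$ we get a polynomial extension of the coordinate ring of a smooth cubic scroll. Its non-Gorenstein locus is the $z$-axis, which has dimension $1$ and codimension $3$. This ring is normal and toric. The generators $x_0,x_1,x_2,y_0,y_1$ have exponents
$$
(2,0,1,0),\quad(1,1,1,0),\quad(0,2,1,0),\quad(1,0,0,1),\quad(0,1,0,1),
$$
the variable $z$ contributes a fifth coordinate, and the coordinates are the facet forms. Thus Theorems \ref{thm:generic}, \ref{thm:limit} and \ref{thm:graded} all fail with three levels.
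\end{example}

\end{document}
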